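\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\K}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\grHom}{grHom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\len}{len}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Differential operators on free algebras]
{Simplicity and finite generation of algebras of differential operators
on free algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
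We show that the differential operators on a free associative algebra of finite
rank at least two form a finitely generated algebra over every field, and a
domain exactly in characteristic zero. We also show that the algebras of
$\beta$-differential and of quantum differential operators are simple for every
bicharacter. This disproves one conjecture of Iyer and McCune and proves two
others.
\end{abstract}
\maketitle

\section{Introduction}

Let $\K$ be a field. To any $\K$-algebra $R$, Lunts and Rosenberg \cite{LR}
attach a filtered subalgebra $D_\K(R)=\bigcup_r D^r_\K(R)$ of $\Hom_\K(R,R)$,
its algebra of \emph{differential operators}. If $R$ is graded by an abelian
group carrying a bicharacter $\beta$, they also define algebras
$D_\beta(R)\subset D_q(R)$ of \emph{$\beta$-differential} and \emph{quantum
differential operators}.

For a polynomial algebra in characteristic $0$, $D_\K(R)$ is a Weyl algebra, and
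so a finitely generated simple domain. In positive characteristic it is not
finitely generated, already in one variable \cite{S}. Iyer and Jordan \cite{IJ}
proved that $D_q(R)$ is a simple Noetherian domain for generic quantum affine
spaces of dimension at least three in characteristic $0$. Other notions of
noncommutative differential operator are developed in \cite{GS,H,P}.

From now on $R=\K\br{x_1,\dots,x_n}$ is the free algebra, graded by $\Z^n$, and
$n\ge2$. Iyer and McCune \cite{IM} described the operators on $R$ and proved that
$D_\K(R)$ is simple \cite[Theorem 3.4]{IM}. They stated the same for $D_\beta(R)$
when $\beta$ is symmetric and $\beta(e_i,e_i)=1$ \cite[Theorem 4.1]{IM}. They
conjectured that $D_q(R)$ is simple, that $D_\K(R)$ is a domain in characteristic
$0$, and that no $D^r_\K(R)$ generates $D_\K(R)$
\cite[Remarks 3.10 and 5.2]{IM}. We know of no later progress on these
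conjectures, and we settle all three.

Section \ref{S:prelim} introduces the weighted substitution operators with which
we compute. In section \ref{S:free} we prove that \emph{$D_\K(R)$ is generated by
finitely many operators of order at most $2$} (Theorem \ref{T:fg}). The bound $2$
is optimal. Thus the third conjecture fails, even in positive characteristic,
where its analogue for polynomial algebras holds.

In section \ref{S:beta} we prove that \emph{$D_\beta(R)$ is simple for every
$\beta$} (Theorem \ref{T:beta}). The case $\beta\equiv1$ is the theorem of Iyer
and McCune.

In section \ref{S:q} we prove that \emph{$D_q(R)$ is simple for every $\beta$}
(Theorem \ref{T:q}). We then give a basis of $D_q(R)$ (Theorem \ref{T:basis}) and
deduce that it is a domain if $\K$ has characteristic $0$ and no value of $\beta$
is a root of unity other than $1$ (Theorem \ref{T:domain}). It follows that
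\emph{$D_\K(R)$ is a domain if and only if $\K$ has characteristic $0$}.

The field and the bicharacter are arbitrary except where a hypothesis is stated.

\section{Preliminaries}\label{S:prelim}

The $x_i$ are called \emph{letters}, and $a,b,x,y,z$ denote letters. We write
$|w|\in\Z^n$ for the degree of a homogeneous element, $e_x=|x|$, and $\len w$ for
the length of a word. A vector $s\in\Z^n$ has coordinates $s_x$ and \emph{total
degree} $\bar s=\sum_x s_x$. If $f$ is a linear form or a character on $\Z^n$, we
shorten $f(|w|)$ to $f(w)$. Left and right multiplication by $w$ are $\lambda_w$
and $\rho_w$. The span $\grHom_\K(R,R)$ of the homogeneous operators is an
$R$-bimodule through $u\cdot\varphi\cdot v=\lambda_u\varphi\lambda_v$.

Fix a bicharacter $\beta:\Z^n\times\Z^n\to\K^*$. Let $\Lambda$ be the group of
characters $\sigma_\gamma=\beta(\gamma,\cdot)$, $\gamma\in\Z^n$. In a product of
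operators, $\sigma\in\Lambda$ stands for the automorphism which multiplies a
homogeneous $w$ by the scalar $\sigma(w)$. Put $D_q^{-1}(R)=0$. Following
\cite{LR}, $D_q^r(R)$ is the bimodule generated by the homogeneous $\psi$ for
which there is $\sigma\in\Lambda$ with
\begin{equation}\label{E:def}
\psi\lambda_w-\sigma(w)\lambda_w\psi\in D_q^{r-1}(R)
\quad\text{for all homogeneous }w.
\end{equation}
The bimodules $D^r_\beta(R)$ are defined in the same way, with the requirement
$\sigma=\sigma_{|\psi|}$. The unions $D_q(R)$ and $D_\beta(R)$ are filtered
algebras, and $D_\beta^0(R)$ contains $\rho_v^\beta=\rho_v\sigma_{|v|}$ for
homogeneous $v$. For $\beta\equiv1$ both algebras are $D_\K(R)$
\cite[Theorem 3.3]{IM}.

Let $\del_a^w$ be the derivation which sends $a$ to $w$ and the other letters to
$0$. If $w$ is a word we call it a \emph{rule}. Its degree is $|w|-e_a$. Put
$\del_a=\del_a^1$ and $h_a=\del_a^a$.

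\begin{definition}
For rules $\zeta_j=\del_{a_j}^{w_j}$ and a function $\Phi:(\Z^n)^r\to\K$, the
\emph{weight}, define an operator on words by
\[
\br{\zeta_1,\dots,\zeta_r}[\Phi](u)=\sum_{u=u_0a_1u_1\cdots a_ru_r}
\Phi(p_1,\dots,p_r)\,u_0w_1u_1\cdots w_ru_r ,
\]
where $p_j=|u_0a_1\cdots u_{j-1}|$ is the degree of the part of $u$ before the
$j$-th chosen position. Extend this multilinearly to derivations $\zeta_j$.
\end{definition}

We write $\zeta[\Phi]$ when $r=1$, and omit the weight $1$. A weight written in
the single variable $s$ is evaluated at $s=p_r$. The operators of weight $1$ are
the $\del_I^J$ of \cite{IM}, and they compose like the brace operations of
\cite{GV}. Note that $\zeta[s_y]=\br{h_y,\zeta}$.

A \emph{coloured derivation} is a derivation $\delta$ together with a colour
$\chi_\delta\in\Lambda$. For a sequence $U=\delta_1\cdots\delta_r$ of these, put
$\chi_U=\prod_j\chi_{\delta_j}$ and
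$\br U=\br{\delta_1,\dots,\delta_r}[\prod_j\chi_{\delta_j}(p_j)]$. The empty
sequence gives the identity. For homogeneous $u$, the definition gives
\begin{equation}\label{E:leibniz}
\br U(uv)=\sum_{U=U'U''}\chi_{U''}(u)\,\br{U'}(u)\,\br{U''}(v).
\end{equation}
In particular,
\begin{equation}\label{E:letter}
\br{\delta U}\lambda_x=\chi_{\delta U}(x)\lambda_x\br{\delta U}
+\chi_U(x)\lambda_{\delta(x)}\br U .
\end{equation}
The next statement is a form of \cite[Theorems 3.3 and 5.1]{IM}.

\begin{proposition}\label{P:span}
$D_q^r(R)$ is spanned by the operators $\lambda_u\rho_v\br U\sigma$, where $u,v$
are words, $\sigma\in\Lambda$, and $U$ has length at most $r$.
\end{proposition}
\begin{proof}
Use induction on $r$. By \eqref{E:leibniz} the span is a subbimodule of
$D_q^r(R)$. Conversely, let $\psi$ satisfy \eqref{E:def} with character $\theta$.
Suppose that $\lambda_u\rho_v\br U\sigma$ is a term of
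$\psi\lambda_x-\theta(x)\lambda_x\psi$. Give $\delta=\del_x^u$ the colour
$\theta(\chi_U\sigma)^{-1}$. By \eqref{E:letter}, subtracting a suitable multiple
of $\rho_v\br{\delta U}\sigma$ from $\psi$ removes this term and changes no other
term, for any letter. We reach $\psi'$ with
$\psi'\lambda_x=\theta(x)\lambda_x\psi'$ for all $x$, and then
$\psi'=\rho_{\psi'(1)}\theta$.
\end{proof}

Let $\cP_r$ be the space of functions $\Z^r\to\K$ with basis
$\binom{m_1}{k_1}\cdots\binom{m_r}{k_r}$, $k_j\ge0$. This is the span of the
integer valued polynomials. Hence these spaces are closed under products and
integral affine substitutions, and $\cP_{r+r'}=\cP_r\otimes\cP_{r'}$. The algebra
$\cP_r$ separates points, so its elements take arbitrary values on any finite
set. Let $T_1,\dots,T_r$ be the unit translations.

\begin{lemma}\label{L:div}
Every nonzero Laurent polynomial in $T_1,\dots,T_r$ acts surjectively on $\cP_r$.
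For every integer $N\ne0$, the map $F(m)\mapsto F(Nm)$ is surjective on $\cP_1$.
\end{lemma}
\begin{proof}
Since $T_j-1$ lowers $k_j$ by one, the pairing $(f,F)\mapsto(fF)(0)$ identifies
the dual of $\cP_r$ with the domain $\K[[T_1-1,\dots,T_r-1]]$. The transposed
maps are multiplication by a nonzero element, and substitution of the nonzero
series $T^N-1$ for $T-1$. Both are injective.
\end{proof}

\section{Generators for the differential operators}\label{S:free}

Let $B\subset D_\K(R)$ be the subalgebra generated by the finite set
\begin{equation}\label{E:gens}
\lambda_a,\qquad \del_a^w\quad(\len w\le7),\qquad
\br{\del_a^u,\del_b^v}\quad(\len u,\len v\le3).
\end{equation}
We show in turn that $B$ contains the $\del_a$ with all polynomial weights, the
rules of positive total degree with all polynomial weights in $\bar s$, and
finally every differential operator. Throughout, $x\ne y$.

We begin with three ways of producing elements of $B$. First, let
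$\eta=\del_b^v$ have degree $\nu$, and let $G$ be independent of the coordinate
$s_x$. Then
\begin{equation}\label{E:comm}
\begin{split}
\bigl[\del_x[F],\eta[G]\bigr]={}&
\br{\eta,\del_x}\bigl[G(p_1)\bigl(F(p_2+\nu)-F(p_2)\bigr)\bigr]\\
&+\sum_{v=v'xv''}\del_b^{v'v''}\bigl[F(s+|v'|)G(s)\bigr].
\end{split}
\end{equation}
Indeed, the terms in which $x$ is deleted to the left of the position of $\eta$
cancel. Those in which it is deleted to the right give the first summand, and
those in which it is deleted from $v$ give the second.

Next, let $\tau$ be the automorphism of $R[\epsilon]$ which sends $y$ to
$y+\epsilon$ and fixes $\epsilon$ and the other letters. We have
$\tau^{\pm1}=\sum_m(\pm\epsilon)^m\del_y^{(m)}$, where
$\del_y^{(m)}=\br{\del_y,\dots,\del_y}$ has $m$ entries. If $\Phi$ does not
involve the $y$-coordinates, then
\begin{equation}\label{E:tau}
\tau\,\br{\del_{a_1}^{w_1},\dots,\del_{a_r}^{w_r}}[\Phi]\,\tau^{-1}
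=\br{\del_{a_1}^{\tau w_1},\dots,\del_{a_r}^{\tau w_r}}[\Phi].
\end{equation}
This holds because the rules treat a factor $y-\epsilon$ as they treat $y$, and
$\tau$ restores the factors which were not replaced. Since
$\del_y,\del_y^{(2)}\in B$, the coefficient of $\epsilon^2$ in
$\tau\varphi\tau^{-1}$ lies in $B$ whenever $\varphi$ does.

The third way is a twisted commutator.

\begin{definition}
Let $\ell:\Z^n\to\Z$ be linear. A rule $\zeta$ is \emph{$\ell$-good} if
$\zeta[F(\ell(s))]\in B$ for all $F\in\cP_1$. It is \emph{good} if this holds for
$\ell(s)=\bar s$.
\end{definition}

By Lemma \ref{L:div}, this property is unchanged when $\ell$ is multiplied by a
nonzero integer.

\begin{lemma}\label{L:twist}
Let $\xi=\del_a^u$ be $\ell_1$-good of degree $\mu$, and let $\eta=\del_b^v$ be
$\ell_2$-good of degree $\nu$. Suppose $\ell_1(\nu)+\ell_2(\mu)=0$, and put
$\ell=\ell_1+\ell_2$. Then for all $F\in\cP_1$ the algebra $B$ contains
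\[
\sum_{v=v'av''}\del_b^{v'uv''}\bigl[F(\ell(s)+\ell_1(v'))\bigr]
-\sum_{u=u'bu''}\del_a^{u'vu''}\bigl[F(\ell(s)+\ell_1(\nu)+\ell_2(u'))\bigr].
\]
\end{lemma}
\begin{proof}
Put $\Phi(s,t)=F(\ell_1(s)+\ell_2(t))$, so that $\Phi(s+\nu,t+\mu)=\Phi(s,t)$.
Write $\Phi=\sum_iF_i(s)G_i(t)$ with $F_i\in\cP_1\circ\ell_1$ and
$G_i\in\cP_1\circ\ell_2$. Then
\[
\sum_i\bigl(\xi[F_i]\,\eta[G_i]-\eta[G_i]\,\xi[F_i(s+\nu)]\bigr)\in B .
\]
Consider a term in which $\xi$ and $\eta$ act on distinct positions of the input,
preceded by words of degrees $s$ and $t$. Its coefficient is
$\Phi(s,t)-\Phi(s+\nu,t+\mu)=0$ if $\xi$ acts to the left of $\eta$, and
$\Phi(s+\nu,t)-\Phi(s+\nu,t)=0$ otherwise. In the remaining terms one rule acts
inside the word written by the other, and these give the two sums.
\end{proof}

\begin{lemma}\label{L:mult}
For $G\in\cP_1$, the operators $\del_y[G(s_x)]$, $h_x[G(s_x)]$,
$\br{\del_y,h_x}[G(s_x)]$ and $h_y[G(s_x)]$ lie in $B$.
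\end{lemma}
\begin{proof}
Let $G(m)=\binom mk$ and $\widehat G(m)=\binom m{k+1}$. Rules which preserve the
number of $x$'s do not affect the weight $G(s_x)$, so
\begin{align*}
\bigl[\del_y[G(s_x)],\del_x^{yx}\bigr]&=h_x[G(s_x)],\\
\bigl[\del_y[G(s_x)],\br{\del_y,\del_x^{yx}}\bigr]&=\br{\del_y,h_x}[G(s_x)]
=\del_y\,h_x[G(s_x)]-\del_y[\widehat G(s_x)].
\end{align*}
The last equality uses $\sum_{0\le j<m}G(j)=\widehat G(m)$. Induction on $k$ now
gives the first three assertions. If the characteristic is not $2$, the fourth
follows from $[\del_y[G(s_x)],\del_y^{yy}]=2h_y[G(s_x)]$.

Let the characteristic be $2$. By \eqref{E:comm},
$[\del_y[G(s_x)],\del_x^{yyyx}]=\del_x^{yyx}[G(s_x)]$. So $\del_x^{yyx}$ is
$s_x$-good, and by symmetry $\del_y^{xxy}$ is $s_y$-good. Again by
\eqref{E:comm},
\[
\bigl[\del_x[s_x],\del_y^{xxy}[G(s_y)]\bigr]=\del_y^{xy}[G(s_y)],
\]
so $\del_y^{xy}$ is $s_y$-good. Lemma \ref{L:twist} for $\del_x,\del_x^{yyx}$ and
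the forms $s_y,2s_x$ shows that $\del_x^{yy}$ is $(2s_x+s_y)$-good. The same
lemma for $\del_x^{yy},\del_y^{xy}$ and the forms $2s_x+s_y,-s_y$ gives
\[
\del_y^{yyy}[F(2s_x)]-\del_x^{xyy}[F(2s_x+2)]-\del_x^{yxy}[F(2s_x+1)]\in B .
\]
Conjugating by $\tau$ and taking the coefficient of $\epsilon^2$, we get
\[
3h_y[F(2s_x)]-h_x[F(2s_x+2)+F(2s_x+1)]\in B .
\]
Thus $h_y$ is $2s_x$-good, and hence $s_x$-good.
\end{proof}

The main step is to obtain weights which count the very letter being deleted.

\begin{proposition}\label{P:del}
$\del_x[F]\in B$ for every letter $x$ and every $F\in\cP_n$.
\end{proposition}
\begin{proof}
For $z\ne x$, \eqref{E:comm} gives $[\del_x[F],h_x[G(s_z)]]=\del_x[F\,G(s_z)]$.
By Lemma \ref{L:mult}, the space of $F$ with $\del_x[F]\in B$ is therefore stable
under multiplication by the elements of $\cP_n$ which do not involve $s_x$. So it
suffices to prove $\del_x[\binom{s_x}k]\in B$ for all $x$, by induction on $k$.
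Let $k\ge1$, $f(m)=\binom mk$ and $g(m)=\binom m{k-1}$. We may assume, for every
$x$, that $\del_x[F]\in B$ whenever $F$ has degree less than $k$ in $s_x$.

This applies to $F=f(s_x)-f(s_x-s_y)$ and to its translates, and
$F(s+e_x+e_y)-F(s)=g(s_x)$. For $z\ne x$, \eqref{E:comm} gives
\[
\bigl[\del_x[F(s+e_z)],\del_z^{xzy}[s_y]\bigr]
-\bigl[\del_x[F],\del_z^{zxy}[s_y]\bigr]
=\br{h_y,\del_z^{(xz-zx)y},\del_x}[g(s_x)],
\]
because the two terms $\del_z^{zy}[F(s+e_z)s_y]$ cancel. This operator lies in
$B$. Conjugate it by $\tau$, which fixes $xz-zx$, take the coefficient of
$\epsilon^2$, and sum over $z$. By \eqref{E:tau},
\[
\br{\del_y,\ad x,\del_x}[g(s_x)]\in B,
\qquad\text{where }\ad x=\sum_{z\ne x}\del_z^{xz-zx}.
\]
If $w$ is the word between the two deleted letters, the sum over the middle
position replaces $w$ by $xw-wx$. Hence this operator equals
\[
\br{\del_y^x,\del_x}[g(s_x)]-\br{\del_y,h_x}[g(s_x)];
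\]
for $g=1$ this is one of the relations found in \cite[section 3]{IM}. By Lemma
\ref{L:mult}, $\br{\del_y^x,\del_x}[g(s_x)]\in B$.

Finally let $F'=f(s_x)-f(s_x+s_y)$, which also has degree less than $k$ in $s_x$.
By \eqref{E:comm},
\[
\bigl[\del_x[F'],\del_y^x\bigr]=\br{\del_y^x,\del_x}[g(s_x)]+\del_y[F'],
\]
so $\del_y[F']\in B$. Since $F'+f(s_y)$ has degree less than $k$ in $s_y$, we get
$\del_y[f(s_y)]\in B$. As $y$ is arbitrary, the induction is complete.
\end{proof}

\begin{lemma}\label{L:low}
Every rule of total degree $1$, $2$, $3$ or $4$ is good.
\end{lemma}
\begin{proof}
We first prove a deletion principle: if all rules of degree $\omega+e_a$ are
$\ell_2$-good, and
\[
\ell_1(\omega+e_a)=\ell_2(e_a),\qquad \ell_1(e_a)\ne0,
\]
then all rules of degree $\omega$ are $(\ell_1+\ell_2)$-good. Write a rule of
degree $\omega$ as $\del_b^{a^mw}$, where $w$ does not begin with $a$. By
Proposition \ref{P:del}, Lemma \ref{L:twist} applies to $\xi=\del_a$ and
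$\eta=\del_b^{a^{m+1}w}$. In the resulting element, $\del_b^{a^mw}$ has weight
$(\sum_{j=0}^mT^{j\ell_1(e_a)}F)(\ell(s))$, and all other rules write words
beginning with $a^{m+1}$. The principle follows by Lemma \ref{L:div} and
descending induction on $m$.

Now let $\omega$ have total degree $d$, $1\le d\le4$. Choose $y$ with
$\omega_y\ge0$, choose $x\ne y$, and put
\[
\ell(s)=(d+1)\bigl((d+2)s_y-(\omega_y+1)\bar s\bigr),\qquad
\ell'(s)=(d+2)\bar s-\ell(s).
\]
The rules of degree $\omega+e_x+e_y$ are among the generators \eqref{E:gens}, so
they are $0$-good. Since $\ell(\omega+e_x+e_y)=0$ and $\ell(e_x)\ne0$, those of
degree $\omega+e_y$ are $\ell$-good. Further, $\ell'(\omega+e_y)=\ell(e_y)$, and
$\ell'(e_y)\equiv1\pmod{d+1}$ is nonzero. So the rules of degree $\omega$ are
$(d+2)\bar s$-good, that is, good.
\end{proof}

\begin{proposition}\label{P:good}
Every rule of positive total degree is good.
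\end{proposition}
\begin{proof}
We use induction on the total degree $d$, and may assume $d\ge5$. Put
$N=(d-2)(d-4)$. Let $M$ be the free $\K[T]$-module on the finitely many rules of
total degree $d$. Let $M'$ be the submodule of those $\sum f_\zeta\zeta$ for
which
\[
\sum_\zeta\zeta\bigl[(f_\zeta F)(N\bar s)\bigr]\in B
\quad\text{for all }F\in\cP_1 .
\]
We must show $M'=M$. By Lemma \ref{L:div}, $M/M'$ is torsion free, and hence
free. So it suffices to show that $M'+TM=M$.

Let $e\in\{1,2\}$ and $c=N/(d-2e)$, a positive integer. Apply Lemma \ref{L:twist}
to $\xi=\del_a^u$ and $\eta=\del_b^{aw}$, where $\len u=d-e+1$ and $\len w=e$,
with $\ell_1=c(d-e)\bar s$ and $\ell_2=-ce\bar s$. This gives
\[
\sum_{aw=v'av''}T^{c(d-e)\len v'}\del_b^{v'uv''}
-\sum_{u=u'bu''}T^{ce\len u''}\del_a^{u'awu''}\in M' .
\]
Consequently, modulo $M'+TM$ and for $\len w\in\{1,2\}$,
\[
\del_b^{uw}\equiv0\quad\text{if $u$ does not end in $b$},\qquad\qquad
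\del_b^{u'bw}\equiv\del_a^{u'aw}.
\]
The first relation covers every rule which is not of the form $\del_b^{vbbz}$.
For these take $a\ne b$. Then $\del_b^{vbbz}\equiv\del_a^{vbaz}$ by the second
relation, and $\del_a^{vbaz}\equiv0$ by the first with $w=az$.
\end{proof}

The next proof adapts the antipode identity of quantum shuffle algebras. The
translation which appears in it plays the part of the full twist in the theory of
Nichols algebras; compare \cite{F}.

\begin{lemma}\label{L:shuffle}
Let $S$ be either the set of rules of positive total degree or the set
$\{\del_y\}$. Then $\br{\zeta_1,\dots,\zeta_r}[\Phi(\bar p_1,\dots,\bar p_r)]\in B$
for all $\zeta_j\in S$ and $\Phi\in\cP_r$.
\end{lemma}
\begin{proof}
Propositions \ref{P:del} and \ref{P:good} give the case $r=1$. Let $r\ge2$, and
use induction. Consider a product of two such operators, with $k$ and $r-k$ rules
and $0<k<r$. It lies in $B$. The terms in which the left factor acts on some
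letter written by the right factor add up to operators of the same kind, with
fewer than $r$ rules, all in $S$. Therefore the sum of the other terms, which we
call the \emph{disjoint part} of the product, lies in $B$.

Let $d_j$ be the total degree of $\zeta_j$. In all weights below, $m_j$ is the
length of the part of the input before the position of $\zeta_j$. For a linear
order $\prec$ on $\{1,\dots,r\}$, let $A_\prec$ apply the $\zeta_j$ at positions
arranged from left to right according to $\prec$, with weight
\[
\Phi(m'_1,\dots,m'_r),\qquad m'_j=m_j+\sum_{l>j,\ l\prec j}d_l .
\]
For $0\le k\le r$, let $\Sigma_k$ be the sum of the $A_\prec$ with
$k\prec k-1\prec\dots\prec1$ and $k+1\prec\dots\prec r$. If
$\Phi=\prod_jF_j(m_j)$, then $\Sigma_k$ is the disjoint part of
\[
\br{\zeta_k,\dots,\zeta_1}
\Bigl[\prod_{j\le k}F_j\Bigl(m_j+\sum_{j<l\le k}d_l\Bigr)\Bigr]\cdot
\br{\zeta_{k+1},\dots,\zeta_r}\Bigl[\prod_{j>k}F_j(m_j)\Bigr].
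\]
By linearity, $\Sigma_k\in B$ for $0<k<r$ and all $\Phi$. An order which occurs
in some $\Sigma_k$ and has least element $j$ occurs exactly for $k=j-1$ and
$k=j$. Hence $\sum_k(-1)^k\Sigma_k=0$, and modulo the subspace $B$,
\[
\br{\zeta_1,\dots,\zeta_r}[\Phi]\equiv(-1)^{r-1}\br{\zeta_r,\dots,\zeta_1}
\Bigl[\Phi\Bigl(\bigl(m_j+\textstyle\sum_{l>j}d_l\bigr)_j\Bigr)\Bigr].
\]
Applying this again, to the reversed sequence, we find
\[
\br{\zeta_1,\dots,\zeta_r}\bigl[(T_1^{c_1}\cdots T_r^{c_r}-1)\Phi\bigr]\in B,
\qquad c_j=\sum_{l\ne j}d_l .
\]
The integers $c_j$ are nonzero, so Lemma \ref{L:div} finishes the proof.
\end{proof}

\begin{theorem}\label{T:fg}
Over any field, $D_\K(R)$ is generated as an algebra by the finitely many
operators \eqref{E:gens}, which have order at most $2$.
\end{theorem}
\begin{proof}
By Lemma \ref{L:shuffle}, all coefficients of $\tau^{\pm1}$ lie in $B$. Given any
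rules $\del_{a_j}^{w_j}$, put $v_j=y^2\tau^{-1}(w_j)$. The same lemma shows that
$\br{\del_{a_1}^{v_1},\dots,\del_{a_r}^{v_r}}\in B[\epsilon]$. So the
coefficients of its conjugate by $\tau$ lie in $B$. Since
$\tau v_j=(y+\epsilon)^2w_j$, \eqref{E:tau} shows that the coefficient of
$\epsilon^{2r}$ is $\br{\del_{a_1}^{w_1},\dots,\del_{a_r}^{w_r}}$. Also
$\lambda_w\in B$, and $\rho_w\in B$ because $\lambda_w-\rho_w$ is a derivation.
Proposition \ref{P:span} for $\beta\equiv1$ now gives $B=D_\K(R)$.
\end{proof}

\begin{remark}
Order $1$ does not suffice \cite[Remark 3.3]{IM}. Operators of order at most $1$
preserve the commutator ideal of $R$, whereas $\br{\del_x,\del_y}(xy-yx)=1$.
\end{remark}

\section{$\beta$-differential operators}\label{S:beta}

The two lemmas of this section are stated so as to apply to $D_q(R)$ as well. The
first is in the spirit of the theory of skew derivations of prime rings
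\cite{KP}.

\begin{lemma}\label{L:socle}
Let $J$ be a nonzero graded subbimodule of $D_q(R)$. There are $\varphi\in J$,
nonzero homogeneous $u,v\in R$, and $\sigma\in\Lambda$ such that
$\varphi\rho_u=\lambda_u\rho_v\sigma$. If $J\subset D_\beta(R)$, one can take
$\sigma=\sigma_{|v|-|u|}$.
\end{lemma}
\begin{proof}
Take the least $r$ with $J\cap D_q^r(R)\ne0$. A nonzero element of this
intersection lies in $D_q^{r-1}(R)+\sum_i\lambda_R\psi_i$, for finitely many
homogeneous $\psi_i$ as in \eqref{E:def}. Adjoining the $\psi_i$ one at a time,
we find a graded subbimodule $M$, a homogeneous $\psi$, and $\sigma\in\Lambda$
with
\[
J\cap M=0,\qquad J\cap(M+\lambda_R\psi)\ne0,\qquad
\psi\lambda_w-\sigma(w)\lambda_w\psi\in M
\]
for all homogeneous $w$. If $J\subset D_\beta(R)$ we use the filtration of
$D_\beta(R)$ instead, so that $\sigma=\sigma_{|\psi|}$.

The set $I=\{u\in R:\lambda_u\psi\in J+M\}$ is a graded ideal. For $u\in I$, let
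$\Theta_u$ be the unique element of $J$ congruent to $\lambda_u\psi$ modulo $M$.
By uniqueness,
\[
\Theta_{wu}=\lambda_w\Theta_u,\qquad \Theta_u\lambda_w=\sigma(w)\Theta_{uw}.
\]
Thus $f(u)=\Theta_u(1)$ is left $R$-linear of degree $|\psi|$, and
$\Theta_u(w)=\sigma(w)f(uw)$. Since some $\Theta_u$ is nonzero, there is a
homogeneous $u\in I$ with $f(u)\ne0$. Then
$\Theta_u(wu)=\sigma(w)\sigma(u)\,uwf(u)$. Take $\varphi=\Theta_u$ and
$v=\sigma(u)f(u)$.
\end{proof}

\begin{lemma}\label{L:unit}
Let $\alpha$ be a bicharacter, and let $J$ be an ideal of an algebra $A$ with
$D_\alpha(R)\subset A\subset\grHom_\K(R,R)$. Then $J$ is graded. If
$\lambda_u\rho^\alpha_v\in J$ for some nonzero homogeneous $u,v$, then $J=A$.
\end{lemma}
\begin{proof}
For $F\in\cP_n$, let $E_F$ multiply each homogeneous $w$ by $F(|w|)$. Then
$[E_F,\lambda_w]=\lambda_wE_{F(s+|w|)-F(s)}$, so $E_F\in D_\alpha(R)$ by
induction on the degree of $F$. Write $F(s-t)=\sum_iF_i(s)G_i(t)$. If
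$\varphi\in J$ has homogeneous components $\varphi_\gamma$, then
\[
\sum_\gamma F(\gamma)\varphi_\gamma=\sum_iE_{F_i}\varphi E_{G_i}\in J .
\]
The finitely many values $F(\gamma)$ are arbitrary, so $J$ is graded.

For a word $I=a_1\cdots a_r$ put
$d_I=\br{\del_{a_1},\dots,\del_{a_r}}[\prod_j\alpha(-e_{a_j},p_j)]$. By
\eqref{E:leibniz} for $\alpha$ and induction, $d_I\in D_\alpha(R)$. The same
formula gives, for homogeneous $u,w$,
\begin{equation}\label{E:three}
d_I\lambda_u\rho^\alpha_w=\sum_{I=I_1I_2I_3}c_{I_1,I_2,I_3}\,
\lambda_{d_{I_1}(u)}\,\rho^\alpha_{d_{I_3}(w)}\,d_{I_2},
\qquad c_{I_1,I_2,I_3}\in\K^* .
\end{equation}
If the word $I$ occurs in the homogeneous element $u$, then $d_I(u)\in\K^*$.

Let $\mathfrak a=RvR$. Let $K$ be the set of homogeneous $t\in R$ for which there
is an $N$ such that $\lambda_t\rho^\alpha_w\in J$ for all homogeneous
$w\in\mathfrak a^N$. Up to nonzero scalars, $\lambda_u$ commutes with each
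$\rho^\alpha_w$, and $\rho^\alpha_w\rho^\alpha_{w'}=\rho^\alpha_{w'w}$. Hence
$u\in K$. By \eqref{E:leibniz},
$d_I(\mathfrak a^N)\subset\mathfrak a^{N-\len I}$ for $N\ge\len I$. So
\eqref{E:three} and induction on $\len I$ show that $d_I(u)\in K$ for all $I$.
Therefore $1\in K$, and $\rho_w^\alpha\in J$ for some nonzero homogeneous $w$.
Now \eqref{E:three} with $u=1$ and the same induction give
$\rho^\alpha_{d_I(w)}\in J$ for all $I$. Hence $1\in J$.
\end{proof}

\begin{theorem}\label{T:beta}
For every field and every bicharacter, $D_\beta(R)$ is simple.
\end{theorem}
\begin{proof}
A nonzero ideal $J$ is graded by Lemma \ref{L:unit}. With the notation of Lemma
\ref{L:socle}, it contains
$\varphi\rho_u^\beta=\lambda_u\rho_v\sigma_{|v|-|u|}\sigma_{|u|}
=\lambda_u\rho_v^\beta$. By Lemma \ref{L:unit} again, $1\in J$.
\end{proof}

\section{Quantum differential operators}\label{S:q}

\begin{theorem}\label{T:q}
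For every field and every bicharacter, $D_q(R)$ is simple.
\end{theorem}
\begin{proof}
Since $D_\K(R)\subset D_q(R)$, Lemma \ref{L:unit} applies with $\alpha\equiv1$. A
nonzero ideal is graded, so by Lemma \ref{L:socle} it contains
$\varphi\rho_u\sigma^{-1}=\lambda_u\rho_v$. Hence it contains $1$.
\end{proof}

Let $\Delta_q(R)$ be the subalgebra generated by $D_q^1(R)$. It was expected not
to be simple \cite[Remark 5.2]{IM}. For generic $\beta$ the opposite holds.

\begin{proposition}
If the characters in $\Lambda$ separate the points of $\Z^n$, then $\Delta_q(R)$
is simple.
\end{proposition}
\begin{proof}
Linear combinations of elements of $\Lambda$ now take arbitrary values on finite
sets. Conjugation by $\Lambda$ therefore shows that a nonzero ideal $J$ is
graded, and as above it contains some $\lambda_u\rho_v$. For $\chi\in\Lambda$,
$\delta=\del_x[\chi]$ and homogeneous $t,w$,
\[
\delta\lambda_t\rho_w=\lambda_{\delta(t)}\rho_w
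+\chi(t)\lambda_t\bigl(\rho_w\delta+\rho_{\delta(w)}\chi\bigr).
\]
Hence the set $K$ in the proof of Lemma \ref{L:unit}, with $\alpha\equiv1$, is
stable under all $\del_x[\chi]$. So is $\{w:\rho_w\in J\}$. On a given
homogeneous component of $R$, some linear combination of the $\del_x[\chi]$
removes an initial $x$ and kills the words which do not begin with $x$. Such maps
reduce any nonzero homogeneous element to a nonzero scalar. Thus $1\in K$, and
then $1\in J$.
\end{proof}

We turn to zero divisors. For $\chi\in\Lambda$ and $w\in R$, let $\ad_\chi w$ be
the derivation $x\mapsto wx-\chi(x)xw$, with colour $\chi$. Then
$\br{\ad_\chi w}=\lambda_w-\rho_w\chi$. For each $\chi$ choose homogeneous
derivations of colour $\chi$ which form a basis of the derivations modulo
$\ad_\chi R$. Let $\cL$ be the set of all these coloured derivations.

Let $G$ be the free group on the letters and $W\subset G$ the monoid of words.
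The group $G$ has a two-sided invariant total order, and the formal series on $G$
with well-ordered support form a division ring $Q\supset R$ \cite{N}.

\begin{lemma}\label{L:MN}
Let $c\in Q$ and $\chi\in\Lambda$. If $cx-\chi(x)xc\in R$ for every letter $x$,
then $c\in R$. If these elements all vanish and $c\ne0$, then $c\in\K$ and
$\chi=1$.
\end{lemma}
\begin{proof}
Suppose that the support of $c$ is not contained in $W$, and let $g$ be its least
element outside $W$. Let $x$ be a letter. If $x^{-1}gx<g$, then $gx\in W$.
Otherwise the coefficient of $gx$ would show that $x^{-1}gx$ is in the support,
hence in $W$, and then $gx\in W$ after all. If $x^{-1}gx>g$, then $xgx^{-1}<g$,
and likewise $xg\in W$. If $x^{-1}gx=g$, then $g$ is a power of $x$. In each case
no letter other than $x$ has a negative exponent in the reduced form of $g$.
Since $n\ge2$, this forces $g\in W$, a contradiction.

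So $c$ is supported on $W$. Let $c_d$ be its part of length $d$. For large $d$ we
have $c_dx=\chi(x)xc_d$ for all $x$. When $d>0$, this equation makes every word
of $c_d$ begin with $x$, for every $x$, so $c_d=0$. Both assertions follow.
\end{proof}

The independence argument below is of the Dedekind--Artin type, which is also the
basis of the theory in \cite{KP}.

\begin{theorem}\label{T:basis}
The operators $\lambda_u\rho_v\br U\sigma$, where $u,v\in W$, $\sigma\in\Lambda$,
and $U$ is a sequence in $\cL$ of length at most $r$, form a basis of $D^r_q(R)$.
\end{theorem}
\begin{proof}
Suppose that a sequence $U$ of length $r$ has an entry $\ad_\chi w$. Fix the
positions of the other entries. Let $t$ be the factor of the input in which this
entry acts, and $p$ the degree of the word before $t$. Summing over its position
replaces $t$ by $\chi(p)wt-\chi(p+|t|)tw$. Up to a scalar, $w$ and $\chi$ can be
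absorbed into the preceding entry in the first term, and into the following entry
in the second. If that entry is missing, they give $\lambda_w$, respectively
$\rho_w$ and $\chi$. So $\br U\in D_q^{r-1}(R)$. By Proposition \ref{P:span} and
induction, the listed operators span.

It suffices now to show that the maps $\rho_v\br U\sigma:R\to Q$ are left
linearly independent over $Q$. Otherwise choose a nontrivial relation
\[
\Psi=\sum c_{v,U,\sigma}\,\rho_v\br U\sigma=0
\]
whose greatest length $r$ is least, and which has the fewest terms of length $r$.
Normalize one of these to have $c_{v_0,U_0,\sigma_0}=1$, and put
$\theta=\chi_{U_0}\sigma_0$. Expand $\Psi\lambda_x-\theta(x)x\Psi$ by
\eqref{E:letter}. This relation has fewer terms of length $r$, so it is trivial.
That is, for all $v,U,\sigma$ and $x$,
\begin{equation}\label{E:dedekind}
c_{v,U,\sigma}\,x-\chi(x)\,x\,c_{v,U,\sigma}
=-\sum_{\delta\in\cL}c_{v,\delta U,\sigma}\,\delta(x),
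\qquad \chi=\theta(\chi_U\sigma)^{-1}.
\end{equation}
For $U$ of length $r$ the right side vanishes. By Lemma \ref{L:MN}, the nonzero
coefficients of length $r$ are scalars, and they have $\chi_U\sigma=\theta$.

If $r=0$, evaluating $\Psi$ at $1$ gives a contradiction. If $r>0$, write
$U_0=\delta_0U$ and consider \eqref{E:dedekind} for $v_0,U,\sigma_0$. Its right
side lies in $R$, and all $\delta$ which occur there have colour $\chi$. By Lemma
\ref{L:MN}, $c_{v_0,U,\sigma_0}\in R$. So a nontrivial combination of elements of
$\cL$ of colour $\chi$ lies in $\ad_\chi R$, contrary to the choice of $\cL$.
\end{proof}

For sequences $U,V$ in $\cL$, the product $\br U\br V$ equals $\br{U*V}$ modulo
operators of lower order. Here $U*V$ is the sum of the shuffles of $U$ and $V$,
each multiplied by $\prod\chi_\delta(|\delta'|)$, taken over the pairs in which
$\delta$ from $U$ is placed after $\delta'$ from $V$. This is a quantum shuffle
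product. We treat it by the Lyndon word method of Radford \cite{Ra}; for quantum
shuffles see \cite{Ro}.

Order $\cL$ totally and its sequences lexicographically. Let $U\vee V$ be the
largest shuffle of $U$ and $V$. Among sequences of fixed lengths it is strictly
increasing in each argument. We use the following facts
\cite[Theorems 5.1 and 6.1]{Re}. Each sequence is uniquely a concatenation
$U=L_1^{k_1}\cdots L_m^{k_m}$ of Lyndon words $L_1>\dots>L_m$. The ordinary
shuffle product of these $\sum k_i$ factors, over $\Z$, is $k_1!\cdots k_m!\,U$
plus smaller sequences.

\begin{theorem}\label{T:domain}
Suppose that $\K$ has characteristic $0$ and that no value of $\beta$ is a root
of unity other than $1$. Then $D_q(R)$, and hence $D_\beta(R)$, is a domain.
\end{theorem}
\begin{proof}
The $\prod k_i!$ shuffles of the Lyndon factors of $U$ which yield $U$ must be
those which permute equal factors as blocks. So the $*$-product of these factors,
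in any order, has no term larger than $U$, and the coefficient of $U$ is a
nonzero multiple of
\[
\prod_{i}\prod_{j=1}^{k_i}(1+q_i+\dots+q_i^{j-1}),\qquad q_i=\chi_{L_i}(|L_i|).
\]
Here $|L_i|$ is the sum of the degrees of the entries of $L_i$. Each $q_i$ is a
value of $\beta$, so this coefficient is nonzero. Apply this to the factors of
$U$, to those of $V$, and to both together. The largest shuffle of the combined
factors is $U\vee V$, by monotonicity. Comparing leading coefficients shows that
$U\vee V$ has a nonzero coefficient in $U*V$.

By hypothesis $\Lambda$ is torsion free, so it can be ordered as a group. Order
$W$ by length and then lexicographically. Order the basis of Theorem
\ref{T:basis} lexicographically by $(\len U,u,v,\sigma,U)$. By \eqref{E:leibniz},
modulo operators of lower order,
\[
\lambda_u\rho_v\br U\sigma\cdot\lambda_{u'}\rho_{v'}\br V\sigma'
\equiv c\,\lambda_{uu'}\rho_{v'v}\br{U*V}\sigma\sigma',\qquad c\in\K^*.
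\]
So the largest basis element in this product is
$\lambda_{uu'}\rho_{v'v}\br{U\vee V}\sigma\sigma'$. It increases strictly with
each factor. In a product of two nonzero operators, the contribution of their
largest basis elements therefore cannot cancel.
\end{proof}

\begin{corollary}
$D_\K(R)$ is a finitely generated simple algebra over every field. It is a domain
if and only if $\K$ has characteristic $0$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{T:fg}, and Theorems \ref{T:beta} and \ref{T:domain} with
$\beta\equiv1$. In characteristic $p$, the power $(\del_x)^p$ is a derivation
which kills every letter, so it is zero.
\end{proof}

\begin{remark}
Some hypothesis on $\beta$ is needed in Theorem \ref{T:domain}, since a
nontrivial element of finite order in $\Lambda$ produces zero divisors. We do not
claim that ours is necessary. Nor do we decide whether $D_\beta(R)$ and $D_q(R)$
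are finitely generated when $\beta\not\equiv1$.
\end{remark}

\end{document}
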